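\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\numberwithin{equation}{section}
\newcommand{\cost}{\operatorname{cost}}

\title{An off-diagonal extension of the Erd\H os--Szekeres bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os, Tuza, and Valtr conjectured that a planar point set in general position with no convex $n$-gon, no $k$-cup, and no $l$-cap has at most $\sum_{i=n-l}^{k-2}\binom{n-2}{i}$ elements, whenever $k,l\le n\le k+l-2$. The case $k=l=n$ is the Erd\H os--Szekeres conjecture. We prove their bound up to a factor $2^{O(\log^3\min\{k,l\})}$, for the whole range of the parameters and for all pseudo-configurations.

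In particular, the error term $O(\sqrt{n\log n})$ in the theorem of Holmsen, Mojarrad, Pach, and Tardos on pseudo-configurations and noncrossing convex bodies can be replaced by $O(\log^3 n)$. For straight-line point sets with $k=l=n$, a recent bound of Hu, Shao, and Shen is stronger than ours.
\end{abstract}

\section{Introduction}

Let $e(n)$ be the least integer such that any $e(n)$ points in general position in the plane include $n$ points in convex position. Erd\H os and Szekeres \cite{ES35,ES60} conjectured that $e(n)=2^{n-2}+1$, and proved the lower bound. Suk \cite{Suk} showed that $e(n)\le 2^{n+o(n)}$. The error term in the exponent was reduced to $O(\sqrt{n\log n})$ by Holmsen, Mojarrad, Pach, and Tardos \cite{HMPT}, and recently to $O(n^{1/3})$ and then to $O(\log n)$ by Hu, Shao, and Shen \cite{HSS1,HSS2}. All logarithms are to base $2$.

\paragraph{Pseudo-configurations.}
In a \emph{pseudo-configuration}, every two points of a finite planar set $P$ are joined by a pseudoline that contains no other point of $P$, and these pseudolines form an arrangement. Orientations of triples and convex position are defined by means of the pseudolines; see \cite{GP,HMPT}. Let $b(n)$ be the analogue of $e(n)$ for pseudo-configurations, so that $e(n)\le b(n)$. The bounds of \cite{HSS1,HSS2} are stated for $e(n)$, whereas the main theorem of \cite{HMPT} concerns $b(n)$.

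\begin{theorem}[Holmsen--Mojarrad--Pach--Tardos]\label{thm:hmpt}
We have $b(n)\le 2^{n+O(\sqrt{n\log n})}$.
\end{theorem}

By the work of Goodman and Pollack \cite{GP} on allowable sequences, every pseudo-configuration has a \emph{sweep}. This is a linear order $<$ on $P$, together with a numbering of the pairs of points by distinct \emph{times} $\tau(p,q)\in\{1,\dots,M\}$, $M=\binom{|P|}2$, such that for all $o<p<q$
\begin{equation}\label{eq:between}
\tau(o,q)\text{ lies between }\tau(o,p)\text{ and }\tau(p,q),
\end{equation}
and the triple $o,p,q$ is counterclockwise exactly when $\tau(o,p)<\tau(p,q)$. For an ordinary point set with distinct first coordinates, order the points from left to right and the pairs by slope. A sequence $p_1<\dots<p_k$ is a \emph{$k$-cup} if the times of its \emph{edges} $p_ip_{i+1}$ increase, and a \emph{$k$-cap} if they decrease. Its \emph{length} is $k-1$.

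\paragraph{The off-diagonal problem.}
For $n\ge3$ and $2\le k,l\le n\le k+l-2$, let $N(n,k,l)$ be the largest size of a swept pseudo-configuration with no $n$ points in convex position, no $k$-cup, and no $l$-cap. Put
\[
E(n,k,l)=\sum_{i=n-l}^{k-2}\binom{n-2}{i}.
\]
Erd\H os, Tuza, and Valtr \cite{ETV} constructed such point sets of size $E(n,k,l)$ and conjectured that no larger ones exist. At one end of the range, $n=k+l-2$, this is the cup--cap theorem \cite{ES35}. At the other end, $k=l=n$, it is the Erd\H os--Szekeres conjecture. Baek \cite{Baek} settled the case $\min\{k,l\}=4$.

The two conjectures are equivalent \cite{ETV}, but the reduction transfers only an additive excess. Thus an approximate bound on $e(n)$ says little when $E(n,k,l)$ is much smaller than $2^n$. For example, let $l=n$ and $k=\lfloor\beta n\rfloor$ with $0<\beta<1/2$. Both the cup--cap theorem and the results of \cite{Suk,HMPT,HSS1,HSS2} then give bounds that exceed the conjectured value by an exponential factor, and we know of no earlier bound of the right exponential order. Our main result determines $N(n,k,l)$ up to a quasi-polynomial factor throughout the range.

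\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n\ge3$ and $2\le k,l\le n\le k+l-2$,
\[
E(n,k,l)\le N(n,k,l)\le 2^{C\log^3\min\{k,l\}}\,E(n,k,l).
\]
\end{theorem}

The case $k=l=n$ gives $b(n)\le2^{n+O(\log^3n)}$, which improves Theorem~\ref{thm:hmpt}. We stress that it does not improve the bound on $e(n)$ in \cite{HSS2}, and that we do not prove either conjecture. What Theorem~\ref{thm:main} adds to \cite{HSS2} is the off-diagonal range, which is new already for straight lines, and the extension to pseudo-configurations.

The off-diagonal range also gives information about nearly extremal sets in the original problem.

\begin{corollary}\label{cor:stab}
Let $P$ be a pseudo-configuration with no $n$ points in convex position and with $|P|\ge2^{n-K}$, where $K\ge0$. In every sweep, $P$ contains both a cup and a cap of length at least
\[
\frac n2-O\Big(\sqrt{n(K+\log^3n)}\Big).
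\]
\end{corollary}

For $K=o(n)$, the cup--cap theorem guarantees only a length of about $0.29n$.

\paragraph{Families of convex bodies.}
A family of plane convex bodies is in convex position if no member lies in the convex hull of the others, and in general position if this holds for every three members. Let $c(n)$ be the analogue of $e(n)$ for pairwise disjoint bodies \cite{BFT}. Let $c'(n)$ be the analogue for bodies any two of which have at most two common boundary points \cite{PT}. Dobbins, Holmsen, and Hubard \cite{DHH} proved that $c'(n)=b(n)$, so we obtain the following.

\begin{corollary}
We have $c(n)\le c'(n)=b(n)\le2^{n+O(\log^3n)}$.
\end{corollary}

Our proof encodes points by lattice paths, as in Moshkovitz and Shapira \cite{MS} and Baek and Balko \cite{BB}. From Hu, Shao, and Shen \cite{HSS1} we take the form of this encoding, the way of joining two chains along a common tangent (Lemma~\ref{lem:join}), and the plan of reducing the excess length of the paths by a constant factor in each stage. They pass to a single family of mutually close paths. We keep many families at once, whose paths are far apart. The two new steps are to find such families at quasi-polynomial cost (Proposition~\ref{prop:cover}) and to shorten all of them while keeping them apart (Lemma~\ref{lem:shorten}).

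Section~2 contains the auxiliary results, and Section~3 the proof of Theorem~\ref{thm:main}.

\section{Auxiliary results}

Throughout, $P$ is a swept pseudo-configuration. We write $L<R$ if every point of $L$ precedes every point of $R$. Inequalities between vectors are coordinatewise.

\paragraph{Sweeps.}
As for ordinary point sets, every cup and every cap is in convex position. A cup and a cap with the same two distinct endpoints together form a set in convex position, whose size is the sum of their lengths.

For $\theta\in\mathbb Z+\frac12$ and $p<q$, put $p\prec_\theta q$ if $\theta<\tau(p,q)$, and $q\prec_\theta p$ otherwise. By \eqref{eq:between}, this is a linear order. The following facts are immediate from the definition.

\begin{obs}\label{obs:sweep}
\begin{itemize}
\item[(i)] The $\prec_\theta$-least point of a cup is the one that separates its edges of time less than $\theta$ from its edges of time greater than $\theta$.
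\item[(ii)] If $L<R$, and one of $L,R$ entirely precedes the other in $\prec_\theta$, then the times of all pairs in $L\times R$ lie on the same side of $\theta$.
\end{itemize}
\end{obs}

\paragraph{Rankings.}
An \emph{$(A,B)$-ranking} of $Q\subseteq P$ assigns to each $p\in Q$ integer vectors
\[
v_p(\tau)=(x_p(\tau),y_p(\tau)),\qquad 0\le\tau\le M+1,
\]
such that $x_p$ is nondecreasing, $y_p$ is nonincreasing, $v_p(0)=(0,B)$, $v_p(M+1)=(A,0)$, and
\begin{equation}\label{eq:rank}
v_q(\tau)\ge v_p(\tau)+(1,1)\qquad\text{whenever $p<q$ and $\tau=\tau(p,q)$.}
\end{equation}
Reversing time and exchanging the coordinates exchanges the roles of cups and caps. By \eqref{eq:rank}, a cup in $Q$ from $p$ to $q$ with all times in $[\tau,\tau']$ has length at most
\begin{equation}\label{eq:length}
x_q(\tau')-x_p(\tau).
\end{equation}

If $A$ and $B$ are the largest lengths of a cup and of a cap in $P$, then $P$ has an $(A,B)$-ranking. Indeed, for $1\le\tau\le M$, let $x_p(\tau)$ be the largest length of a cup ending at $p$ with all times at most $\tau$, and let $y_p(\tau)$ be the largest length of a cap ending at $p$ with all times at least $\tau$.

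Given a ranking, let $D_p$ be the set of $u\in\mathbb Z^2$ with $u\le v_p(\tau)$ for some $\tau$, and let
\[
\pi_p=\{u\in D_p:\ u\ge(0,0),\ u+(1,1)\notin D_p\}.
\]
Then $\pi_p$ is a lattice path from $(0,B)$ to $(A,0)$ with east and south steps. It determines $D_p$, and it passes through all the points $v_p(\tau)$ in order. By \eqref{eq:rank}, distinct points have distinct paths. In particular, $|Q|\le\binom{A+B}A$, which is the cup--cap theorem.

\paragraph{Joining chains.}
The next lemma is the argument of \cite{HSS1}, adapted to sweeps.

\begin{lemma}\label{lem:join}
Let $Q$ have an $(A,B)$-ranking, and let $L<R$ be subsets of $Q$ such that $v_q(\tau)-v_p(\tau)\le(\xi,\eta)$ for all $p\in L$, $q\in R$, and $\tau=\tau(p,q)$. If $\Gamma\subseteq L$ and $\Gamma'\subseteq R$ are cups of lengths $s$ and $s'$, then there is a cup of length more than $s+s'-A-\xi$ from the first point of $\Gamma$ to the last point of $\Gamma'$. The same holds for caps, with $B$ and $\eta$ in place of $A$ and $\xi$.
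\end{lemma}

\begin{proof}
The $\prec_\theta$-least point of $\Gamma\cup\Gamma'$ is in $\Gamma$ for $\theta=\frac12$, and in $\Gamma'$ for $\theta=M+\frac12$. So for some integer $\tau$ it is a point $p\in\Gamma$ at $\tau-\frac12$ and a point $q\in\Gamma'$ at $\tau+\frac12$. Necessarily $\tau=\tau(p,q)$. By Observation~\ref{obs:sweep}(i), the part of $\Gamma$ up to $p$, the edge $pq$, and the part of $\Gamma'$ from $q$ on form a cup. The discarded edges of $\Gamma$ have times greater than $\tau$, and those of $\Gamma'$ have times less than $\tau$. By \eqref{eq:length}, there are at most $(A-x_p(\tau))+x_q(\tau)\le A+\xi$ of them.
\end{proof}

\paragraph{Shortening a ranking.}
If all cups are much shorter than $A$, then $A$ can be decreased. We need to do this in many sets at once, moving all the paths in nearly the same way.

\begin{lemma}\label{lem:shorten}
Let $m,g$ be positive integers. Consider disjoint subsets of $P$, called pieces, each having an $(A,B)$-ranking and no cup of length more than $A-mg$. Their points can be divided into at most $((A+1)(B+1))^m$ classes with the following property. Within each class, every piece has an $(A-mg,B)$-ranking, with sets $D'_p$, such that for any two points $p,q$ of the class and any integer vector $z\ge(0,0)$,
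\begin{equation}\label{eq:stable}
D'_p\subseteq D'_q+z\quad\Longrightarrow\quad D_p\subseteq D_q+z+(g,0).
\end{equation}
Here $p$ and $q$ may lie in different pieces.
\end{lemma}

\begin{proof}
Let $c_p(j)$ be the largest length of a cup in the piece of $p$ that ends at $p$ and whose last edge has a time $\tau$ with $y_p(\tau)>j$. Put $c_p(j)=0$ if there is no such cup. The \emph{lag} of a vertex $(i,j)$ of $\pi_p$ is $i-c_p(j)$. It is $0$ at the first vertex and at least $mg$ at the last one. It increases by $1$ at an east step and does not increase at a south step. For $1\le b\le m$, let $u_b=(i_b,j_b)$ be the first vertex of lag $bg$. Put $u_0=(i_0,j_0)=(0,B)$ and $u_{m+1}=(i_{m+1},j_{m+1})=(A,0)$.

Classify the points by the sequence $u_1,\dots,u_m$, and fix a class. For $0\le b\le m$, put $i'_b=i_b-bg$. Then $c_p(j_b)=i'_b$ for every point $p$ of the class, and $i'_0\le\dots\le i'_m$.

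We say that $(p,\tau)$ is in \emph{block} $b$ if exactly $b-1$ of the vertices $u_1,\dots,u_m$ come at or before $v_p(\tau)$ on $\pi_p$. In this case
\[
i_{b-1}\le x_p(\tau)\le i_b,\qquad j_b\le y_p(\tau)\le j_{b-1}.
\]
Let $p<q$ belong to the class and to the same piece, and let $\tau=\tau(p,q)$. By \eqref{eq:rank} and these inequalities, $(p,\tau)$ and $(q,\tau)$ are in the same block $b$. We call it the block of the edge $pq$. Moreover, $j_b\le y_p(\tau)<y_q(\tau)\le j_{b-1}$.

Consider a cup of length $s\ge1$ from $p$ to $q$, within the class and a piece, whose edges are all in block $b\le m$. Its first edge has a time $\tau$ with $y_p(\tau)<j_{b-1}$. We can therefore prepend a cup attaining $c_p(j_{b-1})$. The resulting cup is counted in $c_q(j_b)$. Hence
\begin{equation}\label{eq:block}
s\le i'_b-i'_{b-1}.
\end{equation}

For $(p,\tau)$ in block $b$, let $s_p(\tau)$ be the largest length of a cup, within the class and the piece of $p$, that ends at $p$ and uses only edges of block $b$ with times at most $\tau$. Put $y'_p=y_p$ and
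\[
x'_p(\tau)=\begin{cases}
\max\{i'_{b-1}+s_p(\tau),\ x_p(\tau)-bg\}&\text{if }b\le m,\\
x_p(\tau)-mg&\text{if }b=m+1.
\end{cases}
\]
By \eqref{eq:block}, the values in a block $b\le m$ lie in $[i'_{b-1},i'_b]$. Those in the last block lie in $[i'_m,A-mg]$. So $x'_p$ is nondecreasing, and it runs from $0$ to $A-mg$. Each expression in the definition increases by at least $1$ along an edge, which gives \eqref{eq:rank}. Thus we have an $(A-mg,B)$-ranking. By \eqref{eq:length}, $s_p(\tau)\le x_p(\tau)-i_{b-1}$, and so in block $b$
\begin{equation}\label{eq:move}
x_p(\tau)-bg\le x'_p(\tau)\le x_p(\tau)-(b-1)g.
\end{equation}

Suppose now that $D'_p\subseteq D'_q+z$, where $z=(z_1,z_2)$. Let $(p,\tau)$ be in block $b$. Choose $\sigma$ with $v'_p(\tau)\le v'_q(\sigma)+z$, and let $(q,\sigma)$ be in block $b'$. If $b'\ge b$, then \eqref{eq:move} gives $v_p(\tau)\le v_q(\sigma)+z+(g,0)$. If $b'<b$, then $x'_q(\sigma)\le i'_{b-1}$, so $x_p(\tau)\le i_{b-1}+z_1+g$. Also $y_p(\tau)\le j_{b-1}$, and $u_{b-1}\in D_q$. In both cases $v_p(\tau)\in D_q+z+(g,0)$.
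\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We prove the following weighted statement, and deduce Theorem~\ref{thm:main} at the end.

\begin{theorem}\label{thm:weighted}
Let $n\ge3$ and $0<\alpha\le\frac12$. If $P$ has no $n$ points in convex position and no cup of length more than $a$, then
\[
|P|\le2^{O(\log^3n)}\,\alpha^{-a}(1-\alpha)^{-(n-a)},
\]
where the implied constant is absolute.
\end{theorem}

Fix $P,n,a,\alpha$ as in the theorem, and put
\[
\kappa=\lfloor1/\alpha\rfloor,\quad \lambda=\lceil\log 2n\rceil,\quad
\Phi(A,B)=A\log\frac1\alpha+B\log\frac1{1-\alpha},\quad \Phi_0=\Phi(a,n-a).
\]
Note that $\kappa\ge2$, $\frac12\le\alpha\kappa\le1$, and $\frac1{2\kappa}\le\log\frac1{1-\alpha}\le\frac2\kappa$.

Consider a random walk from $(0,B)$ that steps east with probability $\alpha$ and south otherwise. It begins with any given path to $(A,0)$ with probability $2^{-\Phi(A,B)}$. In particular, there are at most $2^{\Phi(A,B)}$ such paths.

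\paragraph{Systems.}
Let $p$ and $q$ be points from sets with $(A,B)$-rankings, not necessarily the same set. Let $d(p,q)$ be the least integer $d\ge0$ such that
\[
D_p\subseteq D_q+(d,\kappa d)\quad\text{and}\quad D_q\subseteq D_p+(d,\kappa d).
\]
This distance satisfies the triangle inequality, and it vanishes only if $\pi_p=\pi_q$.

A \emph{system} is a set $Q\subseteq P$ divided into \emph{parts}, each with an $(A,B)$-ranking, where $A\le a$ and $A,B\le n-2$ are the same for all parts. Its \emph{excess} is $t=\Phi(A,B)-\Phi_0$. We require that any two points in different parts be at distance greater than
\[
r=\frac{\max\{t,0\}}{2000\lambda}.
\]
The points of a system have distinct paths, so
\begin{equation}\label{eq:count}
|Q|\le2^{\Phi_0+t}.
\end{equation}
Since $A\le a$ and $\alpha\le\frac12$, we also have
\begin{equation}\label{eq:excess}
t\le(A+B-n)\log\frac1{1-\alpha}.
\end{equation}

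\begin{prop}\label{prop:stage}
There is an absolute constant $C_0$ with the following property. If $Q$ is a system of excess $t\ge C_0\log n$ and $|Q|\ge2^{\Phi_0}$, then there is a system $Q'$ of excess at most $\frac{159}{160}t$ with $|Q'|\ge2^{-O(\log^2n)}|Q|$.
\end{prop}

To prove the proposition, fix such a system, with $C_0$ sufficiently large, and put
\[
\delta=\lfloor t/20\rfloor\ge t/40,\qquad \rho=5\lambda r=t/400\le\delta/10.
\]
By \eqref{eq:excess},
\begin{equation}\label{eq:room}
A+B\ge n+\kappa t/2\ge n+10\kappa\delta.
\end{equation}

\paragraph{Flat columns and rows.}
Two nearby paths can still enclose a long thin rectangle. We first exclude this. Let $h_p(i)=\max\{y:(i,y)\in D_p\}$ and $f_p(j)=\max\{x:(x,j)\in D_p\}$.
\begin{itemize}
\item A positive multiple $i\le A-\delta$ of $\delta$ is a \emph{flat column} of $p$ if $h_p(i)-h_p(i+\delta)\le\kappa\rho$.
\item A positive multiple $j\le B-\kappa\delta$ of $\kappa\delta$ is a \emph{flat row} of $p$ if $f_p(j)-f_p(j+\kappa\delta)\le\rho$.
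\end{itemize}
The \emph{signature} of $p$ lists the pairs $(i,h_p(i))$ for its flat columns and the pairs $(j,f_p(j))$ for its flat rows.

\begin{obs}
At least $n^{-O(1)}|Q|$ points of $Q$ have the same signature.
\end{obs}

\begin{proof}
In the random walk, $h(i)-h(i+\delta)$ is the number of south steps between the $i$-th and the $(i+\delta)$-th east step. If column $i$ is flat, then at least $\delta$ of the $\lfloor\delta+\kappa\rho\rfloor$ steps after the $i$-th east step go east, whereas the expected number is at most $0.6\delta$. If row $j$ is flat, then at most $\delta/10$ of the $\kappa\delta$ steps after the walk leaves row $j+\kappa\delta$ go east, whereas the expected number is at least $\delta/2$. By Chernoff's inequality, each of these events has probability at most $2^{-c\delta}$, for an absolute constant $c>0$.

Different columns are flat independently, and so are different rows. Hence the probability of having at least $k_0$ flat columns or at least $k_0$ flat rows is at most $2(n2^{-c\delta})^{k_0}$. For a suitable absolute constant $k_0$, this is at most $2^{-t-1}$. So at most $2^{\Phi_0-1}\le|Q|/2$ paths have this property. The remaining points have only $n^{O(1)}$ possible signatures.
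\end{proof}

From now on we keep only these points, so that \emph{all points of $Q$ have the same signature}.

\begin{obs}\label{obs:slack}
Let $d(p,q)\le\rho$, and let $u\in\pi_p$ and $u'\in\pi_q$ satisfy $u'\ge u+(1,1)$. Then $u'-u\le(3\delta,3\kappa\delta)$.
\end{obs}

\begin{proof}
Write $u=(x,y)$, $u'=(x',y')$, and $d=d(p,q)$. Suppose that $x'-x>3\delta$, and choose a multiple $i$ of $\delta$ with $x<i\le x+\delta$. Then $h_p(i)\le y$. Since $(x'-d,y'-\kappa d)\in D_p$ and $i+\delta\le x'-d$, we have $h_p(i+\delta)>y-\kappa\rho$. So $i$ is a flat column of $p$. As the signatures agree, $h_q(i)=h_p(i)<y'$, which contradicts $u'\in D_q$. The same argument with rows gives $y'-y\le3\kappa\delta$.
\end{proof}

\paragraph{Short sets.}
Call a subset of a part \emph{short} if all its cups have length at most $A-\delta$, or all its caps have length at most $B-\kappa\delta$. Single points are short by \eqref{eq:room}. The next observation is where we use the absence of convex $n$-gons to produce short sets.

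\begin{obs}\label{obs:short}
Let $L<R$ be subsets of one part. Suppose that $v_q(\tau)-v_p(\tau)\le(3\delta,3\kappa\delta)$ for all $p\in L$, $q\in R$, and $\tau=\tau(p,q)$. Then $L$ or $R$ is the union of two short sets.
\end{obs}

\begin{proof}
Suppose not. Then some $p\in L$ is the first point of both a cup of length more than $A-\delta$ and a cap of length more than $B-\kappa\delta$ in $L$. Otherwise we could divide $L$ into two short sets according to which chain is missing. Likewise, some $q\in R$ is the last point of two such chains in $R$. Lemma~\ref{lem:join} gives a cup and a cap from $p$ to $q$ of total length more than $A+B-5\delta-5\kappa\delta$. By \eqref{eq:room} this exceeds $n$, a contradiction.
\end{proof}

\paragraph{Covering the close pairs.}
Two sets are \emph{far} if all distances between them exceed $r$. A set is \emph{scattered} if it is a union of pairwise far short sets, and $\cost(Z)$ is the least number of scattered sets whose union is $Z$. Cost is monotone and subadditive. Moreover,
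\begin{equation}\label{eq:max}
\cost(Z_1\cup Z_2\cup\cdots)=\max_i\cost(Z_i)\qquad\text{if $Z_1,Z_2,\dots$ are pairwise far.}
\end{equation}
Our aim is to show that $\cost(Q)\le2^{O(\log^2n)}$.

Let $L<R$ be subsets of one part, and let $s\ge0$. An \emph{$s$-cover} of $(L,R)$ is a subset of $L\cup R$ that meets every pair $(p,q)\in L\times R$ with $d(p,q)\le s$.

\begin{lemma}\label{lem:split}
Let $\prec$ be any linear order on $L\cup R$. Suppose that $(L',R')$ has an $(s+r)$-cover of cost at most $K$ whenever $L'\subseteq L$, $R'\subseteq R$, and one of $L',R'$ entirely precedes the other in $\prec$. Then $(L,R)$ has an $s$-cover of cost at most $4nK$.
\end{lemma}

\begin{proof}
We show by induction on $h$ that, for every $Z\subseteq L\cup R$ with $|Z|\le2^h$, the pair $(L\cap Z,R\cap Z)$ has an $s$-cover of cost at most $2hK$. This suffices, because a part has at most $2^{2n}$ points. The case $h=0$ is trivial.

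Divide $Z$ into sets $Z^-\prec Z^+$ of size at most $2^{h-1}$. Let $W$ be the union of $(s+r)$-covers of $(L\cap Z^-,R\cap Z^+)$ and of $(L\cap Z^+,R\cap Z^-)$, chosen so that $\cost(W)\le2K$. Call a point of $L$ and a point of $R$ \emph{partners} if their distance is at most $s$. Let $Y^-$ consist of the points of $Z^-\setminus W$ that have a partner in $Z^-\setminus W$, and define $Y^+$ in the same way.

We claim that $Y^-$ and $Y^+$ are far. Suppose that $p\in Y^-$, $p'\in Y^+$, and $d(p,p')\le r$. If one of these points is in $L$ and the other in $R$, then $W$ should meet the pair $p,p'$. Otherwise, let $q'\in Z^+\setminus W$ be a partner of $p'$. Then $d(p,q')\le s+r$, so $W$ should meet the pair $p,q'$. Both cases are impossible.

Any two partners in $Z\setminus W$ lie both in $Y^-$ or both in $Y^+$. Apply the induction hypothesis to $Y^-$ and to $Y^+$. By \eqref{eq:max}, the union of the two covers has cost at most $2(h-1)K$. Adding $W$ completes the proof.
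\end{proof}

The \emph{range} of $p$ on an interval $I$ of integer times is the difference between the largest and smallest values of the nondecreasing function $x_p-y_p$ on $I$. It is $0$ if $I$ is empty.

\begin{prop}\label{prop:cover}
Let $L<R$ be subsets of one part, and let $I$ be an interval containing the times of all pairs in $L\times R$. Let $i,j\ge0$ be integers, and suppose that on $I$ every point of $L$ has range less than $2^i$ and every point of $R$ has range less than $2^j$. If $s+2(i+j)r\le\rho$, then $(L,R)$ has an $s$-cover of cost at most $2n^2(4n)^{2(i+j)}$.
\end{prop}

\begin{proof}
We may assume that $L$ and $R$ are nonempty. Suppose first that $i=0$. Then $v_p$ is constant on $I$ for every $p\in L$. For each of the at most $n^2$ possible values $u$, let $L_u$ be the set of points of $L$ with this value. Let $R_u$ be the set of points of $R$ within distance $s$ of some point of $L_u$.

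Take any $p\in L_u$ and $q\in R_u$, and put $\tau=\tau(p,q)$. Then $v_q(\tau)\ge u+(1,1)$, and $u$ lies on the path of a point within distance $\rho$ of $q$. By Observation~\ref{obs:slack},
\[
v_q(\tau)-v_p(\tau)=v_q(\tau)-u\le(3\delta,3\kappa\delta).
\]
By Observation~\ref{obs:short}, one of $L_u,R_u$ has cost at most $2$. Choosing such a set for every $u$ gives an $s$-cover of cost at most $2n^2$. The case $j=0$ is the same, with the roles of $L$ and $R$ exchanged.

Now let $i,j\ge1$, and use induction on $i+j$. For each $p\in L$, choose $\mu(p)\in\mathbb Z+\frac12$ that divides $I$ into two intervals on each of which $p$ has range less than $2^{i-1}$. Do the same for the points of $R$, with $2^{j-1}$. Order $L\cup R$ by the values of $\mu$, breaking ties arbitrarily.

Let $L'\subseteq L$ and $R'\subseteq R$ be such that one entirely precedes the other in this order. There is $\theta\in\mathbb Z+\frac12$ with $\mu\le\theta$ on one of these sets and $\mu\ge\theta$ on the other. On each of the two intervals into which $\theta$ divides $I$, the bound on the ranges is therefore halved either for $L'$ or for $R'$.

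Next, let $L''\subseteq L'$ and $R''\subseteq R'$ be such that one entirely precedes the other in $\prec_\theta$. By Observation~\ref{obs:sweep}(ii), the times of all pairs in $L''\times R''$ lie in one of these two intervals. By induction, $(L'',R'')$ has an $(s+2r)$-cover of cost at most $K=2n^2(4n)^{2(i+j-1)}$. Lemma~\ref{lem:split}, applied to $\prec_\theta$, gives an $(s+r)$-cover of $(L',R')$ of cost at most $4nK$. A second application, to the order given by $\mu$, yields an $s$-cover of $(L,R)$ of cost at most $(4n)^2K$.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:stage}.}
Every range is at most $A+B<2^\lambda$, and $(4\lambda+1)r\le\rho$. By Proposition~\ref{prop:cover}, any two subsets $L<R$ of a part have an $r$-cover of cost at most $K=2n^2(4n)^{4\lambda}$.

It follows by induction that a subset of a part with at most $2^h$ points has cost at most $hK+1$. Indeed, divide it into a left and a right half and remove such a cover. What remains of the two halves is far, so \eqref{eq:max} applies. As different parts are far as well,
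\[
\cost(Q)\le2nK+1=2^{O(\log^2n)}.
\]
Thus $Q$ contains a scattered set with at least $2^{-O(\log^2n)}|Q|$ points. Losing a factor of $2$, we may assume that its pairwise far short pieces are all short because of their cups, or all short because of their caps.

Put $g=\lfloor r/160\rfloor\ge1$ and $m=\lfloor\delta/g\rfloor$. Then $m=O(\log n)$ and $mg\ge\delta/2$. In the first case, apply Lemma~\ref{lem:shorten} to the pieces. In the second, apply its version for caps, with $\kappa g$ in place of $g$. Let $Q'$ be the largest of the at most $n^{2m}=2^{O(\log^2n)}$ classes, and take its intersections with the pieces as the new parts.

Either $A$ has decreased by $mg$, or $B$ has decreased by $\kappa mg$. So $\Phi$ has decreased by at least $mg/2\ge t/160$. By \eqref{eq:stable}, no distance has decreased by more than $g$. Hence points in different new parts are at distance greater than $r-g\ge\frac{159}{160}r$, and $Q'$ is a system as required.\qed

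\paragraph{Proof of Theorem~\ref{thm:weighted}.}
The set $P$, with a single part and the ranking described in Section~2, is a system. By \eqref{eq:excess}, its excess is at most $n$. Apply Proposition~\ref{prop:stage} as long as its hypotheses hold. After $O(\log n)$ steps we reach a system $Q$ with $|Q|<2^{\Phi_0}$ or with excess less than $C_0\log n$. In both cases $|Q|\le2^{\Phi_0+O(\log n)}$, by \eqref{eq:count}. Since $|P|\le2^{O(\log^3n)}|Q|$, the theorem follows.\qed

\paragraph{Proof of Theorem~\ref{thm:main}.}
The lower bound is the construction of \cite{ETV}. For the upper bound, let $P$ have no $n$ points in convex position, no $k$-cup, and no $l$-cap. By symmetry we may assume that $k\le l$. Put $a=k-2$ and $E=E(n,k,l)$.

If $a\ge(n-2)/2$, then the sum defining $E$ includes a middle binomial coefficient, so $E\ge2^{n-2}/n$. Also $n\le2k$. The result follows from Theorem~\ref{thm:weighted} with $\alpha=\frac12$.

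Suppose that $a<(n-2)/2$. We use the bound $E\ge\binom{n-2}a$. If $a^2\le n$, then the cup--cap theorem gives
\[
|P|\le\binom{n-2+a}a\le\Big(1+\frac{2a}n\Big)^a\binom{n-2}a=O(E).
\]
Otherwise $\log n\le2\log k$, and we apply Theorem~\ref{thm:weighted} with $\alpha=a/n$. The result follows because
\[
\alpha^{-a}(1-\alpha)^{-(n-a)}\le(n+1)\binom na\le4(n+1)\binom{n-2}a.\tag*{\qed}
\]

\paragraph{Proof of Corollary~\ref{cor:stab}.}
Let $a$ be the length of the longest cup. We may assume that $1\le a<n/2$. For $\alpha=a/n$, the standard estimate for the entropy function gives
\[
\alpha^{-a}(1-\alpha)^{-(n-a)}\le2^{\,n-2(n/2-a)^2/n}.
\]
By Theorem~\ref{thm:weighted}, $2(n/2-a)^2/n\le K+O(\log^3n)$. The statement for caps is symmetric.\qed

\paragraph{The error term.}
The proof has $O(\log n)$ stages, and each loses a factor $2^{O(\log^2n)}$ twice: once in Proposition~\ref{prop:cover} and once in Lemma~\ref{lem:shorten}. Both losses come from the $O(\log n)$ halvings of the ranges. The second arises because each halving increases the radius of the cover, which forces $r=O(t/\log n)$. It remains open whether the factor in Theorem~\ref{thm:main} can be made polynomial, as it is in \cite{HSS2} for straight lines and $k=l=n$.

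\begin{thebibliography}{99}
\small

\bibitem{Baek} J. Baek, On the Erd\H os--Tuza--Valtr conjecture, arXiv:2206.04260.

\bibitem{BB} J. Baek and M. Balko, The Erd\H os--Szekeres conjecture revisited, in: \emph{41st International Symposium on Computational Geometry}, 2025.

\bibitem{BFT} T. Bisztriczky and G. Fejes T\'oth, A generalization of the Erd\H os--Szekeres convex $n$-gon theorem, \emph{J. Reine Angew. Math.} 395 (1989), 167--170.

\bibitem{DHH} M. G. Dobbins, A. F. Holmsen, and A. Hubard, The Erd\H os--Szekeres problem for non-crossing convex sets, \emph{Mathematika} 60 (2014), 463--484.

\bibitem{ES35} P. Erd\H os and G. Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{ES60} P. Erd\H os and G. Szekeres, On some extremum problems in elementary geometry, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 3--4 (1960/61), 53--62.

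\bibitem{ETV} P. Erd\H os, Zs. Tuza, and P. Valtr, Ramsey-remainder, \emph{European J. Combin.} 17 (1996), 519--532.

\bibitem{GP} J. E. Goodman and R. Pollack, Semispaces of configurations, cell complexes of arrangements, \emph{J. Combin. Theory Ser. A} 37 (1984), 257--293.

\bibitem{HMPT} A. F. Holmsen, H. N. Mojarrad, J. Pach, and G. Tardos, Two extensions of the Erd\H os--Szekeres problem, \emph{J. Eur. Math. Soc.} 22 (2020), 3981--3995.

\bibitem{HSS1} Y. Hu, G. Shao, and G. Shen, A new upper bound for the Erd\H os--Szekeres conjecture, arXiv:2611.29344.

\bibitem{HSS2} Y. Hu, G. Shao, and G. Shen, The Erd\H os--Szekeres conjecture up to a polynomial factor, arXiv:2612.37321.

\bibitem{MS} G. Moshkovitz and A. Shapira, Ramsey theory, integer partitions and a new proof of the Erd\H os--Szekeres theorem, \emph{Adv. Math.} 262 (2014), 1107--1129.

\bibitem{PT} J. Pach and G. T\'oth, Erd\H os--Szekeres-type theorems for segments and noncrossing convex sets, \emph{Geom. Dedicata} 81 (2000), 1--12.

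\bibitem{Suk} A. Suk, On the Erd\H os--Szekeres convex polygon problem, \emph{J. Amer. Math. Soc.} 30 (2017), 1047--1053.

\end{thebibliography}

\end{document}
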